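# Nichols Algebras over Semisimple Algebraic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected semisimple algebraic group in characteristic zero. We decide which finite-dimensional Yetter–Drinfeld modules over $\mathcal O(G)$ have a Nichols algebra of finite Gelfand–Kirillov dimension, and we compute these algebras. The answer is given by finite-dimensional graded Lie superalgebras. For simple $G$ it is an explicit list, whose non-semisimple members come from the periplectic, special and Hamiltonian series.

## 1 Introduction

### 1.1 The context

The base field $\Bbbk$ is algebraically closed of characteristic $0$. Let $K$ be a Hopf algebra whose coradical $K_0$ is a Hopf subalgebra. The lifting method [AS] writes $\operatorname{gr}K\simeq R\#K_0$, where $R$ is the *diagram* of $K$, and studies $K$ through the Nichols algebra $\mathscr B(V)$ of $V=R^1$. To classify those $K$ with finite Gelfand–Kirillov dimension, one must first know when $\operatorname{GKdim}\mathscr B(V)<\infty$. Three cases of this question concern us.

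(a) *Semisimple modules over abelian groups.* These are of diagonal type, and the answer follows from the classification in [H] and the next result.

**Theorem 1.1** ([AG]). *A Nichols algebra of diagonal type has finite GK-dimension if and only if its root system is finite.*

(b) *Non-semisimple modules over abelian groups.* Blocks and points are studied in [AAH], and pale braidings of rank 4 in [AAM]. Since $\Bbbk\mathbb Z^r$ is the function algebra of a torus, this includes the question over tori.

(c) *Function algebras of other algebraic groups.* The survey [A2] proposes commutative cosemisimple coradicals as the next instance of the lifting method, and describes their finite-dimensional simple Yetter–Drinfeld modules. For a connected group, semisimple modules are of diagonal type and fall under (a). However, the category is not semisimple, even for $SL_2$. As far as we know, its other objects have not been treated for any semisimple group.

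This paper answers the question in case (c) for all connected semisimple groups.

### 1.2 The main theorems

Fix a connected semisimple group $G$, with Lie algebra $\mathfrak g$ and center $Z$. Put $\mathcal O=\mathcal O(G)$, and let $\mathcal{YD}$ be the category of Yetter–Drinfeld modules over $\mathcal O$.

A finite-dimensional $V\in\mathcal{YD}$ is a direct sum of submodules $V_{(z,\chi)}$, where $z\in Z$ and $\chi\in\widehat Z$. Here $V_{(z,\chi)}$ is supported at $z$ as an $\mathcal O$-module, and $Z$ acts on it by $\chi$. We say that $V$ has *weak interaction* if
$$\chi(z')\chi'(z)=1\qquad\text{whenever } V_{(z,\chi)}\ne0\ne V_{(z',\chi')},$$
the case of equal indices included. Then $V$ is a superspace, with $V_{(z,\chi)}$ even or odd according as $\chi(z)=1$ or $-1$.

Let $\operatorname{rad}V$ be the radical of $V$ as an $\mathcal O$-module. If $\operatorname{rad}^2V=0$, the action of $\mathcal O$ amounts to a $G$-map $\mathfrak g^*\otimes V/\operatorname{rad}V\to\operatorname{rad}V$. Its transpose is a bracket $\mathfrak s_1\otimes\mathfrak s_{-1}\to\mathfrak s_0$, where
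$$\mathfrak s_{-1}=(\operatorname{rad}V)^*,\qquad \mathfrak s_0=\mathfrak g,\qquad \mathfrak s_1=V/\operatorname{rad}V .$$
We denote by $\mathfrak s(V)=\mathfrak s_-\oplus\mathfrak g\oplus\mathfrak s_+$ the minimal graded Lie superalgebra with this local part, see Section 2.3.

**Theorem 1.2.** *Let $V\in\mathcal{YD}$ be finite-dimensional. Then $\operatorname{GKdim}\mathscr B(V)<\infty$ if and only if*

1. *$V$ has weak interaction,*
2. *$\operatorname{rad}^2V=0$, and*
3. *$\mathfrak s=\mathfrak s(V)$ is finite-dimensional.*

*In this case, up to twisting the multiplication by a bicharacter,*
$$\mathscr B(V)\simeq\operatorname{Sym}(\mathfrak s_-^*)\#U(\mathfrak s_+),\qquad\text{and}\qquad \operatorname{GKdim}\mathscr B(V)=\dim\mathfrak s_{\bar0}-\dim\mathfrak g .$$

For simple $\mathfrak g$ the criterion becomes a list. Let $\mathfrak a$ be a Lie superalgebra from Table 1, with its standard grading or the opposite one. Suppose that $\mathfrak a_0$ is identified with $\mathfrak g$, that the action on $\mathfrak a$ integrates to $G$, and that some $z\in Z$ acts by $-1$ on $\mathfrak a_{\pm1}$. The bracket of $\mathfrak a$ then makes $\mathfrak a_1\oplus\mathfrak a_{-1}^*$ an object of $\mathcal{YD}$, supported at $z$ and with radical $\mathfrak a_{-1}^*$. We call these objects *exceptional*.

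**Table 1.** Exceptional modules. Here $\dim E=n$, and the two layers occur in either order.

| $\mathfrak a$ | $\mathfrak g$ | $n$ | layers of $V$ | $\operatorname{GKdim}\mathscr B(V)$ |
|---|---|---|---|---|
| $\mathfrak{spe}(n)$ | $\mathfrak{sl}(E)$ | $4\mid n$ | $S^2E$ and $\Lambda^2E$ | $0$, with $\dim\mathscr B(V)=2^{n^2}$ |
| $\mathbf S(n)$ | $\mathfrak{sl}(E)$ | even, $\ge4$ | $E$ and $\ker(\Lambda^2E\otimes E^*\to E)$ | $(n-1)2^{n-1}-n^2+2$ |
| $\mathbf H(n)$ | $\mathfrak{so}(E)$ | even, $\ge6$ | $E$ and $\Lambda^3E$ | $2^{n-1}-\binom n2-2$ |

**Theorem 1.3.** *Assume that $\mathfrak g$ is simple, and let $V\in\mathcal{YD}$ be finite-dimensional. Then $\operatorname{GKdim}\mathscr B(V)<\infty$ if and only if $V$ has weak interaction and $V\simeq V'\oplus N$, where $N$ is semisimple and $V'$ is zero or exceptional.*

*Moreover, $\dim\mathscr B(V)<\infty$ if and only if either $V$ is semisimple and odd with weak interaction, or $V$ is exceptional of type $\mathfrak{spe}(n)$.*

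Thus, for simple $G$ outside the types $A_{2m-1}$ ($m\ge2$) and $D_m$, only twisted symmetric and exterior algebras and their products appear. We also obtain consequences for Hopf algebras.

**Theorem 1.4.** *Let $K$ be a Hopf algebra whose coradical is a Hopf subalgebra isomorphic to $\mathcal O$. Let $R$ be its diagram and $V=R^1$.*

(a) *If $\operatorname{GKdim}K<\infty$, then $V$ is a union of finite-dimensional submodules satisfying the conditions of Theorem 1.2.*

(b) *If $K$ is affine and $\operatorname{GKdim}K<\infty$, then $K$ is Noetherian.*

(c) *If $\dim R<\infty$, then $R=\mathscr B(V)$ and $\dim R=2^{\dim V}$.*

Part (b) answers a question of [BG] for this class; see [AHV] for recent work on the pointed case. The hypothesis of (c) means that $K$ is co-Frobenius [AD]. We do not compute liftings, and we do not treat groups with a central torus.

### 1.3 About the proofs

Our starting point is the device that [AAM] uses, after [AAH, Lemma 3.4.2], to discard braidings. A flag of submodules degenerates $\mathscr B(V)$ to a pre-Nichols algebra of diagonal type, whose primitive elements of higher degree can obstruct finite growth. In [AAM] these elements are found one at a time. Here we control all of them together.

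Along the radical flag they form a Lie superalgebra. The first-order term of the braiding shows that it maps onto the positive part of a graded Lie superalgebra with an invariant form (Section 4). Kac's classification then forces $\operatorname{rad}^2V=0$ (Section 5). A matching upper bound comes from differential operators (Section 6). Sections 7 and 8 prove Theorems 1.3 and 1.4.

Minimal graded Lie superalgebras are due to Kac [K]. The algebra $\operatorname{Sym}(\mathfrak s_-^*)\#U(\mathfrak s_+)$ is modelled on the bicrossproducts of [M] and [CM], and a link between the Jordan plane and $\mathfrak{sl}_2$ appears in [AP]. Braided categories with unipotent double braiding were related to supergroups in [EG] by means of associators, which we do not need.

## 2 Preliminaries

### 2.1 Conventions

Gradings are by $\mathbb Z$ unless stated otherwise. Superspaces follow the sign rule, and $\tau$ denotes their flip.

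For an ascending $\mathbb N_0$-filtration of an algebra $L$, one has $\operatorname{GKdim}\operatorname{gr}L\le\operatorname{GKdim}L$ [KL, Lemma 6.5], and $L$ is Noetherian if $\operatorname{gr}L$ is. The same holds for a descending homogeneous filtration of an $\mathbb N_0$-graded algebra with $F^pL_n=0$ for $p>\ell n$, as one sees by reindexing with $\ell n-p$.

### 2.2 Nichols algebras

See [HS] for the following facts. We have $\mathscr B(V)=T(V)/J$, where $J^n$ is the kernel of the quantum symmetrizer $\mathfrak S_n=\sum_{w\in\mathbb S_n}c_w$. The components
$$\Delta_{1,n-1}=\sum_{i=1}^nc_1c_2\cdots c_{i-1},\qquad \Delta_{n-1,1}=\sum_{i=1}^nc_{n-1}\cdots c_{i+1}c_i \tag{2.1}$$
of the comultiplication map $J^n$ into $V\otimes J^{n-1}$ and $J^{n-1}\otimes V$, respectively. Conversely, $u\in J^n$ if $\Delta_{n-1,1}u\in J^{n-1}\otimes V$.

A *pre-Nichols algebra* is a quotient of $T(V)$ by a graded Hopf ideal contained in $J$. When $\dim V<\infty$, its GK-dimension depends only on its Hilbert series.

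**Lemma 2.1** ([A1, §1.3], with Theorem 1.1). *Let $W$ be of diagonal type, with $\operatorname{GKdim}\mathscr B(W)<\infty$.*

(a) *If the braiding is $q$ times the usual flip and $\dim W\ge3$, then $q=\pm1$.*

(b) *Every vertex of the Dynkin diagram with label $1$ is isolated.*

(c) *The Dynkin diagram contains no cycle of length $4$.*

### 2.3 Graded Lie superalgebras

We recall some facts from [K, §1.2]. Consider a *local part*: a Lie algebra $\mathfrak l_0$, two supermodules $\mathfrak l_{\pm1}$, and an even equivariant bracket $\mathfrak l_1\otimes\mathfrak l_{-1}\to\mathfrak l_0$.

Among the graded Lie superalgebras generated by this local part there is a maximal one, whose positive part is the free Lie superalgebra $\operatorname{Lie}(\mathfrak l_1)$. There is also a *minimal* one $\mathfrak l$, a quotient of all the others. It is characterized by either of two conditions:

- every non-zero graded ideal meets the local part;
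- for $n\ge2$, no non-zero element of $\mathfrak l_{\pm n}$ commutes with $\mathfrak l_{\mp1}$.

A non-degenerate even supersymmetric invariant form on the local part, pairing opposite degrees, extends to such a form on $\mathfrak l$.

We need two structure theorems.

**Theorem 2.2** ([K, Theorem 5, §3.3, Proposition 5.1.2]). *A finite-dimensional simple Lie superalgebra with an even outer derivation is one of*
$$\mathfrak{psl}(n|n)\ (n\ge2),\qquad \mathfrak{spe}(n)\ (n\ge3),\qquad \mathbf S(n)\ (n\ge3),\qquad \mathbf H(n)\ (n\ge4).$$
*Each has a standard grading, in degrees $\ge-1$, with the following properties.*

- *The parity is the degree modulo $2$, and the local part generates.*
- *The component $\mathfrak k$ of degree $0$ is $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$, $\mathfrak{sl}_n$, $\mathfrak{sl}_n$, $\mathfrak{so}_n$, respectively. It acts faithfully in degree $1$ and in degree $-1$.*
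- *The grading derivation $D_{\rm st}$ and a Cartan subalgebra $\mathfrak t$ of $\mathfrak k$ span the Lie algebra of a maximal torus of the automorphism group.*

Here $\mathfrak{spe}(n)=\Lambda^2E^*\oplus\mathfrak{sl}(E)\oplus S^2E$ is Kac's $P(n-1)$. The algebra $\mathbf S(n)$ consists of the divergence-free derivations of $\Lambda E$, and $\mathbf H(n)=\bigoplus_{j=1}^{n-1}\Lambda^jE$ has $\Lambda^jE$ in degree $j-2$.

**Theorem 2.3** ([C]). *Let $\mathfrak c$ be a non-abelian finite-dimensional Lie superalgebra. Suppose that no proper non-zero ideal is stable under a given set of derivations. Then $\mathfrak c\simeq\mathfrak a\otimes\Lambda$, with $\mathfrak a$ simple and $\Lambda$ a Grassmann algebra, possibly $\Bbbk$.*

In this situation $\Lambda$ is the centroid of $\mathfrak c$.

## 3 Yetter–Drinfeld modules over $\mathcal O(G)$

### 3.1 The braiding

A left $\mathcal O$-comodule is a rational $G$-module, via $g^{-1}v=v_{(-1)}(g)\,v_{(0)}$. An object of $\mathcal{YD}$ is a rational $G$-module with an $\mathcal O$-action that is equivariant for conjugation.

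Let $V\in\mathcal{YD}$ be finite-dimensional. Its support is finite and stable under conjugation, hence central. This gives the decomposition $V=\bigoplus_\gamma V_\gamma$ of Section 1.2, where $\gamma\in\Gamma:=Z\times\widehat Z$.

We move all supports to the identity by setting $\varphi*v=\varphi(z^{-1}\,\cdot\,)\,v$ for $v\in V_{(z,\chi)}$. Then $\operatorname{rad}^pV=\mathfrak m^p*V$, where $\mathfrak m$ is the augmentation ideal. For $v\in V_\gamma$ and $w\in V_{\gamma'}$, with $\gamma=(z,\chi)$ and $\gamma'=(z',\chi')$,
$$c(v\otimes w)=q(\gamma,\gamma')\,v_{(-1)}*w\otimes v_{(0)},\qquad q(\gamma,\gamma'):=\chi(z')^{-1}. \tag{3.1}$$
Since $G$ is reductive, $V$ is semisimple if and only if $\operatorname{rad}V=0$.

### 3.2 The radical flag

Filter $V$ by the submodules $\mathfrak m^p*V$, and put $W=\operatorname{gr}V$. As an object of $\mathcal{YD}$, $W$ is of diagonal type, with braiding $q(\gamma,\gamma')$ times the usual flip.

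Let $R=T(V)/I$ be a pre-Nichols algebra in $\mathcal{YD}$. The induced filtration is respected by the product, the braiding and the coproduct. Hence $\operatorname{gr}R=T(W)/\operatorname{gr}I$ is a pre-Nichols algebra of $W$, with the same Hilbert series as $R$; compare [AAH, Lemma 3.4.2].

**Proposition 3.1.** *If $\operatorname{GKdim}R<\infty$, then $V$ has weak interaction.*

*Proof.* By the above, $\operatorname{GKdim}\mathscr B(W)<\infty$. Let $W_\gamma\ne0$, with $\gamma=(z,\chi)$.

If $\chi=1$, then $q(\gamma,\gamma)=1$. Otherwise $\dim W_\gamma\ge2$. If the dimension is $2$, the image of $G$ is $SL_2$, so $\chi^2=1$. If it is larger, Lemma 2.1(a) applies. Thus $q(\gamma,\gamma)=\pm1$ in all cases.

Suppose that $\gamma\neq\gamma'$ both occur and $q(\gamma,\gamma')q(\gamma',\gamma)\ne1$. By Lemma 2.1(b), both labels are $-1$, so both components have dimension at least $2$. Two basis vectors from each form a cycle of length $4$, contradicting Lemma 2.1(c). ∎

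### 3.3 Weak interaction

Assume that $V$ has weak interaction, and let $\Gamma_V$ be the subgroup generated by the $\gamma$ with $V_\gamma\ne0$. The formula $q(\gamma,\gamma)=(-1)^{|\gamma|}$ defines a homomorphism $\Gamma_V\to\mathbb Z/2$. The bicharacter $(-1)^{|\gamma||\gamma'|}q(\gamma,\gamma')$ is alternating, so it equals $\sigma(\gamma,\gamma')/\sigma(\gamma',\gamma)$ for some bicharacter $\sigma$.

Rescale $V_{\gamma_1}\otimes\dots\otimes V_{\gamma_n}$ by $\prod_{i<j}\sigma(\gamma_i,\gamma_j)$. This conjugates the action of the braid group to the one given by
$$c=\tau\mathcal R,\qquad \mathcal R(v\otimes w)=v_{(0)}\otimes v_{(-1)}*w . \tag{3.2}$$
It twists the multiplication of each pre-Nichols algebra and preserves its Hilbert series. After this twist, the braiding of $W$ is $\tau$.

**Lemma 3.2.** *After the twist, $\operatorname{gr}R=U(\mathfrak n)$, where $\mathfrak n=\operatorname{Lie}(W)/(\operatorname{Lie}(W)\cap\operatorname{gr}I)$. Moreover, $\operatorname{GKdim}R<\infty$ if and only if $\dim\mathfrak n<\infty$.*

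*Proof.* The connected Hopf superalgebra $\operatorname{gr}R$ is generated by the primitive space $W$, so the first claim is the Milnor–Moore theorem.

Suppose that $\dim\mathfrak n=\infty$. As $\mathfrak n_1$ generates, $\mathfrak n_j\ne0$ for all $j\ge1$. By the PBW theorem, $\dim R^n$ is at least the number of partitions of $n$ into distinct parts, which grows faster than any polynomial. The converse also follows from the PBW theorem. ∎

In Sections 4–7 we work under the following assumption.

**Hypothesis 3.3.** *$V\in\mathcal{YD}$ is finite-dimensional with weak interaction, and its braiding has been replaced by (3.2).*

The Lie superalgebras attached to $V$ below are $\Gamma_V$-graded, with $\mathfrak g$ and $\mathfrak g^*$ in degree $0$. A component of degree $(z,\chi)$ can be odd only if $\chi\ne1$. Therefore:
$$Z\text{ acts non-trivially on every odd simple }G\text{-submodule of these algebras.} \tag{3.3}$$

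## 4 The Lie superalgebra of the flag

The space $\mathfrak g^*=\mathfrak m/\mathfrak m^2$ acts on $W=\operatorname{gr}V$ by commuting operators, which raise the filtration degree by one. So $W$ is a module over $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$.

Let $(x_k)$ and $(\xi^k)$ be dual bases of $\mathfrak g$ and $\mathfrak g^*$. Define a local part $W^*\oplus\mathfrak d\oplus W$, with $W$ in degree $1$, by
$$[f,w]=-\sum_k\big(f(x_kw)\,\xi^k+f(\xi^kw)\,x_k\big),\qquad f\in W^*,\ w\in W. \tag{4.1}$$
The pairings of $\mathfrak g$ with $\mathfrak g^*$ and of $W$ with $W^*$ give a non-degenerate invariant form on it. Let $\mathfrak L=\mathfrak L(V)$ be the minimal graded Lie superalgebra with this local part.

In this section we establish the lower bound.

**Proposition 4.1.** *Write $\operatorname{gr}\mathscr B(V)=U(\mathfrak n)$ as in Lemma 3.2. Then $\mathfrak L_+$ is a quotient of $\mathfrak n$. Consequently $\dim\mathscr B^n(V)\ge\dim U(\mathfrak L_+)_n$, and $\operatorname{GKdim}\mathscr B(V)<\infty$ implies $\dim\mathfrak L<\infty$.*

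*Proof.* Put $r=\sum_kx_k\otimes\xi^k$. Let $p_i$ be the signed permutation of $n$ tensor factors that brings the $i$-th one to the front.

**Step 1.** *The operator $\Theta=\sum_ip_i\sum_{j>i}(r_{ij}+r_{ji})$ maps $\operatorname{gr}J^n$ into $W\otimes\operatorname{gr}J^{n-1}$.*

Modulo $\mathfrak m^2\otimes V$ we have $v_{(-1)}\otimes v_{(0)}\equiv1\otimes v-\sum_k\xi^k\otimes x_kv$. So $\mathcal R-1$ raises the filtration by one, with symbol $-r$.

Let $\Delta'=\tau\Delta_{n-1,1}$, where $\tau$ brings the last factor to the front. By (2.1) and (3.2),
$$\Delta_{1,n-1}=\sum_ip_i\,\mathcal R_{1i}\cdots\mathcal R_{i-1,i},\qquad \Delta'=\sum_ip_i\,\mathcal R_{in}\cdots\mathcal R_{i,i+1}.$$
Both operators map $J^n$ into $V\otimes J^{n-1}$, and both have symbol $P=\sum_ip_i$. Their difference $\Delta'-\Delta_{1,n-1}$ raises the filtration by one, with symbol
$$P'=\sum_ip_i\Big(\sum_{j<i}r_{ji}-\sum_{j>i}r_{ij}\Big).$$
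Hence $P$ and $P'$ map $\operatorname{gr}J^n$ into $W\otimes\operatorname{gr}J^{n-1}$.

This last space is stable under $Q=\sum_k\xi^k\otimes x_k$, because $J$ is a $G$-submodule. Since $Qp_i=p_i\sum_{j\ne i}r_{ji}$, we get $\Theta=QP-P'$, and the step follows.

**Step 2.** *Let $\mathfrak r=\operatorname{Lie}(W)\cap\operatorname{gr}J$. In the maximal algebra $\widetilde{\mathfrak L}$ one has $[W^*,\mathfrak r_n]\subset\mathfrak r_{n-1}$ for $n\ge2$.*

Identify $T(W)$ with the $\widetilde{\mathfrak L}$-module induced from the trivial module of $\widetilde{\mathfrak L}_{\le0}$. An element $f\in W^*$ acts by
$$f\cdot w_1\cdots w_n=\sum_i(-1)^{|f|(|w_1|+\dots+|w_{i-1}|)}\,w_1\cdots w_{i-1}\,[f,w_i]\cdot(w_{i+1}\cdots w_n).$$
By (4.1), this operator is $-(f\otimes\operatorname{id})\Theta$, so it preserves $\operatorname{gr}J$. For $u\in\operatorname{Lie}(W)_n$ with $n\ge2$, we have $f\cdot u=[f,u]\in\operatorname{Lie}(W)_{n-1}$. This proves the step.

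Now $\mathfrak r_1=0$. By induction on $n$, the image of $\mathfrak r_n$ in $\mathfrak L$ commutes with $\mathfrak L_{-1}$, so it vanishes by minimality. Thus $\mathfrak n=\operatorname{Lie}(W)/\mathfrak r$ maps onto $\mathfrak L_+$. The last claim follows from Lemma 3.2 and $\mathfrak L_{-n}\simeq\mathfrak L_n^*$. ∎

## 5 The length of the flag

The goal of this section is the following.

**Theorem 5.1.** *If $\dim\mathfrak L<\infty$, then $\operatorname{rad}^2V=0$.*

We show that $\mathfrak g^*$ generates an abelian ideal of $\mathfrak L$. Otherwise, part of $\mathfrak g^*$ would survive in a non-abelian chief factor, and we exclude this with Theorems 2.2 and 2.3.

### 5.1 Chief factors

**Lemma 5.2.** *Let $\mathfrak a$ be a finite-dimensional simple Lie superalgebra. Suppose it is graded so that $\mathfrak a_0$ is even and the radical of $\mathfrak a_0$ acts nilpotently on $\mathfrak a$. Then either $\mathfrak a=\mathfrak a_0$, or $\mathfrak a$ is as in Theorem 2.2 and its grading is conjugate to a non-zero multiple of the standard one. In both cases $\mathfrak a_0$ is semisimple.*

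*Proof.* Suppose that the grading derivation $D$ is non-zero. If $D=\operatorname{ad}h$, then $h$ is central in $\mathfrak a_0$, so $D$ is both semisimple and nilpotent, which is absurd.

Hence Theorem 2.2 applies. After conjugation, $D=mD_{\rm st}+\operatorname{ad}h$ with $h\in\mathfrak t$. The even subalgebra $\mathfrak a_0=\ker D$ is stable under $D_{\rm st}$. So it is the sum of the centralizer of $h$ in $\mathfrak k$ and a part $\mathfrak u$ of positive standard degree. Then $\Bbbk h+\mathfrak u$ is a solvable ideal of $\mathfrak a_0$. Thus $\operatorname{ad}h$ is nilpotent, and $h=0$. ∎

**Lemma 5.3.** *Let $\mathfrak l$ be $\mathfrak L(V)$ or, when it is defined, $\mathfrak s(V)$. Assume $\dim\mathfrak l<\infty$. Let $\mathfrak j\subsetneq\mathfrak i$ be graded ideals with no graded ideal strictly between them. Suppose that a simple ideal $\mathfrak g'$ of $\mathfrak g$ lies in $\mathfrak i$ but not in $\mathfrak j$.*

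*Put $\mathfrak c=\mathfrak i/\mathfrak j$. Let $\Lambda$ be its centroid, $\Lambda^+$ the radical of $\Lambda$, and $\mathfrak a=\mathfrak c/\Lambda^+\mathfrak c$. Then:*

(a) *$\Lambda$ is a Grassmann algebra, $\mathfrak a$ is simple, and $\mathfrak c\simeq\mathfrak a\otimes\Lambda$ as graded $G$-supermodules.*

(b) *$\mathfrak l$ acts on $\Lambda$ by derivations, and no proper non-zero graded ideal of $\Lambda$ is stable.*

(c) *$\mathfrak g'$ embeds in $\mathfrak a_0$ and acts trivially on $\Lambda$. The odd part of $\Lambda$ has no non-zero $G$-invariants.*

(d) *$\mathfrak a$ satisfies the hypotheses of Lemma 5.2.*

*Proof.* (a) Apply Theorem 2.3 to the derivations given by $\mathfrak l$ and by the grading. The group $G\times\Bbbk^\times$ acts on $\mathfrak c$, hence on $\Lambda$ and $\mathfrak a$. The $\Lambda^+$-adic graded space of $\mathfrak c$ is equivariantly isomorphic to $\mathfrak a\otimes\operatorname{gr}\Lambda$, and complete reducibility gives the claim.

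(b) Derivations act on the centroid by commutator. A stable proper non-zero graded ideal $I$ would give a stable proper non-zero graded ideal $I\mathfrak c$ of $\mathfrak c$.

(c) The simple algebra $\mathfrak g'$ meets the nilpotent ideal $\Lambda^+\mathfrak c$ trivially. It acts on $\mathfrak c$ by inner derivations, which commute with $\Lambda$. An odd invariant in $\Lambda$ would give an odd copy of the adjoint module $\mathfrak g'$ in $\mathfrak c$, contrary to (3.3).

(d) The algebra $\mathfrak a_0$ is a quotient of the ideal $\mathfrak i_0$ of $\mathfrak l_0$. The radical of $\mathfrak i_0$ is zero if $\mathfrak l_0=\mathfrak g$. Otherwise it lies in $\mathfrak g^*=[\mathfrak d,\operatorname{rad}\mathfrak d]$, which acts nilpotently on every finite-dimensional $\mathfrak d$-module. ∎

### 5.2 Proof of Theorem 5.1

For a simple ideal $\mathfrak g'$ of $\mathfrak g$, put $\mathfrak d'=\mathfrak g'\ltimes\mathfrak g'^*$, and let $\mathfrak i'$ be the ideal of $\mathfrak L$ generated by $\mathfrak g'^*$. An ideal of $\mathfrak d$ is the sum of its intersections with the various $\mathfrak d'$, and each intersection is $0$, $\mathfrak g'^*$ or $\mathfrak d'$.

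We claim that $(\mathfrak i',\mathfrak i'')=0$ for any two simple ideals $\mathfrak g'$ and $\mathfrak g''$, equal or not. Suppose the contrary.

**Step 1.** *There is a chief factor $\mathfrak c$ as in Lemma 5.3 with $\mathfrak d'\subset\mathfrak c_0$.*

Since $\mathfrak i'^\perp$ is an ideal, $\mathfrak i'$ is not orthogonal to $\mathfrak g''^*$. So $\mathfrak i'\supset\mathfrak d''$, and symmetrically $\mathfrak i''\supset\mathfrak d'$. Hence $\mathfrak i'\supset\mathfrak i''\supset\mathfrak d'$.

Let $\mathfrak j$ be maximal among the graded ideals properly contained in $\mathfrak i'$. It does not contain $\mathfrak g'^*$, so $\mathfrak j\cap\mathfrak d'=0$. Take $\mathfrak c=\mathfrak i'/\mathfrak j$.

**Step 2.** *If $\mathfrak g'$ acts non-trivially on $\mathfrak a_{-j}$, then $G$ acts trivially on $\Lambda_j$.*

Otherwise, by Lemma 5.3(c), the submodule $\mathfrak a_{-j}\otimes\Lambda_j$ of $\mathfrak c_0$ has a simple constituent on which both $\mathfrak g'$ and another simple ideal act non-trivially. This is impossible, because $\mathfrak c_0$ is a subquotient of $\mathfrak d$.

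**Step 3.** *After possibly reversing the grading, $\Lambda=\Bbbk\oplus\Lambda_{>0}$.*

Let $U=\Lambda^+/(\Lambda^+)^2$. It is odd, so it has no trivial constituent. By Step 2, $\Lambda_0$ is a trivial $G$-module, and it contains copies of $U_0$ and $U_1\otimes U_{-1}$. Hence $U_0=0$, and we may assume that $U_{-1}=0$.

Let $I$ be the ideal generated by $\Lambda_{<0}$. It is proper, graded and stable under $\mathfrak L_{-1}$ and $\mathfrak L_0$. It contains $\Lambda_0\cap\Lambda^+$, because $U_0=0$.

As $\Lambda_{-1}\subset(\Lambda^+)^2$, we have $\mathfrak L_1\Lambda_{-1}\subset\Lambda_0\cap\Lambda^+\subset I$. So $I$ is also stable under $\mathfrak L_1$, hence under $\mathfrak L$. By Lemma 5.3(b), $I=0$, which proves the step.

**Step 4.** *The contradiction.*

By Lemma 5.2, $\mathfrak a_0$ is semisimple, so the abelian ideal $\mathfrak g'^*$ of $\mathfrak c_0$ maps to zero in it. Therefore $(\Lambda^+\mathfrak c)_0\ne0$. By Step 3, there is $j>0$ with $\mathfrak a_{-j}\ne0$ and $\Lambda_j\ne0$.

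So the grading of $\mathfrak a$ is $\pm m$ times the standard one, with $0<m\le j$. We have $\Lambda_m\ne0$, since otherwise $\Lambda_{>m}$ would be a stable proper non-zero ideal.

Now $\mathfrak a_{-m}$ is odd and $\mathfrak c_0$ is even, so $\Lambda_m$ is odd. Hence $G$ acts non-trivially on $\Lambda_m$. But $\mathfrak g'$ acts faithfully on $\mathfrak a_{-m}$ by Theorem 2.2. This contradicts Step 2 and proves the claim.

Thus the ideal $\mathfrak i$ generated by $\mathfrak g^*$ is isotropic. Then $([\mathfrak i,\mathfrak i],\mathfrak L)=(\mathfrak i,[\mathfrak i,\mathfrak L])=0$, so $\mathfrak i$ is abelian. In particular $[\mathfrak g^*,[\mathfrak g^*,W]]=0$, which means $\mathfrak m^2*V=\mathfrak m^3*V$. Since $\mathfrak m$ acts nilpotently, $\operatorname{rad}^2V=0$. ∎

## 6 Flags of length two

In this section we assume $\operatorname{rad}^2V=0$ and complete the proof of Theorem 1.2. Put $B=\operatorname{rad}V$, and choose a $\Gamma$-graded $G$-stable complement $A$. Then $\mathfrak s=\mathfrak s(V)$ has $\mathfrak s_1=A$, $\mathfrak s_{-1}=B^*$, and
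$$\xi([a,y])=\langle\xi*a,y\rangle,\qquad \xi\in\mathfrak g^*,\ a\in A,\ y\in B^*. \tag{6.1}$$

### 6.1 The lower bound

**Lemma 6.1.** *$\mathfrak L\simeq\mathfrak s\ltimes\mathfrak s^*$, where $\mathfrak s^*$ is the graded dual. In particular $\mathfrak L_+=\mathfrak s_+\oplus\mathfrak s_-^*$.*

*Proof.* The algebra $\mathfrak T=\mathfrak s\ltimes\mathfrak s^*$ has a non-degenerate invariant form. By (6.1), $\mathfrak T_1\simeq W$ as a module over $\mathfrak T_0=\mathfrak d$. The form determines the remaining local bracket, so the local parts of $\mathfrak T$ and $\mathfrak L$ agree.

Let $n\ge2$. The annihilator of $[\mathfrak s_{\pm1},(\mathfrak s_{\mp(n-1)})^*]$ in $\mathfrak s_{\mp n}$ consists of the elements that commute with $\mathfrak s_{\pm1}$. It is zero, by minimality of $\mathfrak s$. So $\mathfrak T$ is generated by its local part.

Finally, an element of $\mathfrak T_{\pm n}$ that commutes with $\mathfrak T_{\mp1}$ is orthogonal to $[\mathfrak T_{\mp1},\mathfrak T_{\mp(n-1)}]=\mathfrak T_{\mp n}$, hence zero. So $\mathfrak T$ is minimal. ∎

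### 6.2 The upper bound

Assume $\dim\mathfrak s<\infty$. Let $\mathcal A=U(\mathfrak s)^*$ be the algebra of functions on the formal supergroup of $\mathfrak s$. We compute with points over auxiliary Grassmann algebras, so that all elements may be taken even and no signs appear.

Every point factors uniquely as
$$s=e^y\,g\,e^u,\qquad y=y_{-1}+y_{-2}+\dots\in\mathfrak s_-,\qquad u=u_1+u_2+\dots\in\mathfrak s_+,$$
with $g$ in the formal group of $G$. We regard $\varphi\in\mathcal O$ as the function $\varphi(g)$. We regard $\mathcal P=\operatorname{Sym}(\mathfrak s_-^*)$ as the algebra of polynomials in $y$, with $(\mathfrak s_{-j})^*$ in degree $j$.

The two regular representations of $\mathfrak s$,
$$(\lambda_x\psi)(s)=\tfrac{d}{dt}\psi(e^{-tx}s)\big|_{t=0},\qquad (\rho_x\psi)(s)=\tfrac{d}{dt}\psi(se^{tx})\big|_{t=0},$$
commute with each other. Let $\mathcal D$ be the algebra of differential operators. It is the smash product $\mathcal A\#U(\mathfrak s)$ formed with $\rho$, and it contains every $\lambda_x$.

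For $a\in\mathfrak s_1$ and $f\in\mathfrak s_{-1}$ we have
$$e^{-ta}s=e^y\exp(-t\,e^{-\operatorname{ad}y}a)\,g\,e^u,\qquad se^{tf}=e^y\,g\exp(t\,e^{\operatorname{ad}u}f)\,e^u .$$
Here $e^{-\operatorname{ad}y}a\in a+[a,y_{-1}]+\mathfrak s_-$ and $e^{\operatorname{ad}u}f\in f+\mathfrak s_{\ge0}$.

Put $(X_k\varphi)(g)=\frac d{dt}\varphi(e^{tx_k}g)|_{t=0}$. Splitting the exponents by degree, modulo $t^2$, gives
$$\lambda_a(\varphi)=-\sum_k\xi^k([a,y_{-1}])\,X_k\varphi,\qquad \lambda_a(u_1)=-g^{-1}a,\qquad \rho_f(y_{-1})=gf. \tag{6.2}$$
Moreover, $\lambda_a$ moves $e^y$ to $e^y\exp(-t(e^{-\operatorname{ad}y}a)_-)$, where the subscript denotes the component in $\mathfrak s_-$. This is polynomial in $y$ and homogeneous, so $\lambda_a\mathcal P_j\subset\mathcal P_{j+1}$. Thus we can form the graded smash product $\mathcal P\#U(\mathfrak s_+)$, and it maps to $\mathcal D$.

**Proposition 6.2.** *The identification of $V=B\oplus A$ with the degree-one component of $\mathcal P\#U(\mathfrak s_+)$ induces an isomorphism $\mathscr B(V)\simeq\mathcal P\#U(\mathfrak s_+)$.*

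*Proof.* Let $\pi\colon T(V)\to\mathcal P\#U(\mathfrak s_+)\to\mathcal D$ be the resulting algebra map. Thus $\pi(a)=\lambda_a$ for $a\in A$, and $\pi(b)=\langle b,y_{-1}\rangle$ for $b\in B$.

For $f\in V^*$, let $\partial_f=(f\otimes\operatorname{id})\Delta'$, with $\Delta'$ as in Section 4. Put $\kappa_{f,v}(g)=f(g^{-1}v)$. For $v\in V$ and $m\in T(V)$, the identities (3.2) and $\mathfrak m^2*V=0$ give
$$\begin{aligned}\varphi*(vm)&=v\,(\varphi*m)+\sum_k(\xi^k*v)\,(X_k\varphi*m),\\ \partial_f(vm)&=(-1)^{|f||v|}\,v\,\partial_f(m)+\kappa_{f,v}*m .\end{aligned} \tag{6.3}$$

**Step 1.** *There are elements $D_f\in\mathcal D$, linear in $f\in V^*$, such that*
$$\varphi\,\pi(v)=\pi(v)\,\varphi+\sum_k\pi(\xi^k*v)\,X_k\varphi,\qquad [D_f,\pi(v)]=\kappa_{f,v}. \tag{6.4}$$

For $v\in B$, the first relation says that functions commute. For $v\in A$, it follows from (6.1) and (6.2).

For $f\in A^*$, let $D_f$ be the function $f(u_1)$. It commutes with $\pi(B)$, and $[D_f,\lambda_a]=f(g^{-1}a)$ by (6.2).

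For $f\in B^*=\mathfrak s_{-1}$, let $D_f=\rho_f$. It commutes with $\pi(A)$, and $[D_f,\pi(b)]=\langle b,gf\rangle=f(g^{-1}b)$ by (6.2).

As $A$ and $B$ are $G$-stable, this proves the second relation.

**Step 2.** *There is a $\mathcal D$-module with a vector $\mathbf 1\ne0$ such that $D_f\mathbf 1=0$ and $\varphi\mathbf 1=\varphi(e)\mathbf 1$, for all $f\in V^*$ and $\varphi\in\mathcal O$.*

Let $\mathcal A_-$ be the algebra of functions on the formal subgroup of $\mathfrak s_-$, given by $g=e$ and $u=0$. The subalgebra $\mathcal D_-=\mathcal A\#U(\mathfrak s_-)$ acts on $\mathcal A_-$, and the constant function $1$ satisfies the required equations.

By the PBW theorem, $\mathcal D$ is a free right $\mathcal D_-$-module with a basis containing $1$. So we may take $\mathbf 1=1\otimes1\in\mathcal D\otimes_{\mathcal D_-}\mathcal A_-$.

**Step 3.** *$\ker\pi\subset J$ in each degree.*

By (6.3), (6.4) and induction on the degree of $m$,
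$$\varphi\,\pi(m)\mathbf 1=\pi(\varphi*m)\mathbf 1,\qquad D_f\,\pi(m)\mathbf 1=\pi(\partial_fm)\mathbf 1 .$$
If $m\in T^n(V)$ and $\pi(m)=0$, then all the scalars $\partial_{f_1}\cdots\partial_{f_n}m$ vanish. So $m\in J$.

By Step 3, $\mathscr B(V)$ is a quotient of the image of $T(V)$ in $\mathcal P\#U(\mathfrak s_+)$. On the other hand, Proposition 4.1 and Lemma 6.1 give
$$\dim\mathscr B^n(V)\ge\dim U(\mathfrak L_+)_n=\dim\big(\mathcal P\#U(\mathfrak s_+)\big)_n .$$
Hence $T(V)\to\mathcal P\#U(\mathfrak s_+)$ is surjective with kernel $J$. ∎

### 6.3 Proof of Theorem 1.2

Assume $\operatorname{GKdim}\mathscr B(V)<\infty$. Condition 1 is Proposition 3.1. By Proposition 4.1, $\dim\mathfrak L<\infty$. Then Theorem 5.1 gives condition 2, and Lemma 6.1 gives condition 3.

Conversely, under these conditions Proposition 6.2 describes $\mathscr B(V)$. Its Hilbert series is
$$\prod_{j\ge1}\frac{(1+t^j)^{o_j}}{(1-t^j)^{e_j}},\qquad (e_j\,|\,o_j)=\dim(\mathfrak s_j\oplus\mathfrak s_{-j}).$$
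So its GK-dimension is $\sum_je_j=\dim\mathfrak s_{\bar0}-\dim\mathfrak g$. ∎

## 7 Simple groups

In this section $\mathfrak g$ is simple, and we prove Theorem 1.3. If $V$ is semisimple, then $\mathfrak s(V)=\mathfrak g\ltimes V$ and $\mathscr B(V)=\operatorname{Sym}(V)$. This is finite-dimensional exactly when $V$ is odd. We therefore assume $B=\operatorname{rad}V\ne0$.

### 7.1 Necessity

**Proposition 7.1.** *If $\operatorname{GKdim}\mathscr B(V)<\infty$, then $V=V'\oplus N$ with $V'$ exceptional and $N$ semisimple.*

*Proof.* By Theorem 1.2, $V=A\oplus B$ as in Section 6. Let $N=\{a\in A:\mathfrak m*a=0\}$, and choose a $\Gamma$-graded $G$-stable complement $A'$ of $N$ in $A$. Put $V'=A'\oplus B$.

Then $V=V'\oplus N$ in $\mathcal{YD}$, and $\mathfrak s'=\mathfrak s(V')$ is finite-dimensional by Theorem 1.2. By construction, the bracket $\mathfrak s'_1\times\mathfrak s'_{-1}\to\mathfrak g$ is non-degenerate in each variable.

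Every non-zero graded ideal of $\mathfrak s'$ meets the local part, so it contains $\mathfrak g$. Hence the ideal $\mathfrak c$ generated by $\mathfrak g$ is a minimal graded ideal. By Lemma 5.3(c), $G$ acts trivially on its centroid, which therefore has no odd part. So the centroid is $\Bbbk$, and $\mathfrak c$ is simple.

Since the bracket is non-zero, $\mathfrak g$ acts non-trivially on $\mathfrak s'_1$ or on $\mathfrak s'_{-1}$. So $\mathfrak c_1$ or $\mathfrak c_{-1}$ is non-zero. By Lemma 5.2, and as $\mathfrak c_0=\mathfrak g$ is simple, $\mathfrak c$ is $\mathfrak{spe}(n)$, $\mathbf S(n)$ or $\mathbf H(n)$, with its standard grading or the opposite one.

Next, $\mathfrak s'_{\pm1}$ is the sum of $\mathfrak c_{\pm1}$ and of its $G$-invariants. An invariant $x\in\mathfrak s'_{\pm1}$ is even, by (3.3). The $G$-map $\operatorname{ad}x\colon\mathfrak s'_{\mp1}\to\mathfrak g$ vanishes on the invariants and on the odd space $\mathfrak c_{\mp1}$. So $x=0$, and $\mathfrak s'=\mathfrak c$.

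One of the $G$-modules $\mathfrak s'_{\pm1}$ is simple, so it lies in a single $\Gamma$-degree. By non-degeneracy, the other lies in the opposite degree. Thus $V'=V'_{(z,\chi)}$, and $\chi(z)=-1$ because $V'$ is odd.

Finally, the center of $SL(E)$ contains an element acting by $-1$ on $S^2E$ exactly when $4\mid n$. The center of $SL(E)$ or $SO(E)$ contains $-1$ exactly when $n$ is even. Also $\mathfrak{so}_4$ is not simple. These are the restrictions in Table 1. ∎

### 7.2 Sufficiency

**Proposition 7.2.** *Let $V=V'\oplus N$ have weak interaction, with $N$ semisimple and $V'$ the exceptional module attached to $\mathfrak a$. Then $\mathfrak s(V)=\mathfrak a\ltimes M$ for a finite-dimensional $\mathfrak a$-module $M$.*

*Proof.* Place $N$ in degree $1$, and let $\mathfrak a_-$ act on it by zero. Let $M$ be the quotient of $U(\mathfrak a)\otimes_{U(\mathfrak a_{\le0})}N$ by the largest graded submodule that meets $N$ trivially.

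Then $M$ is a quotient of $U(\mathfrak a_+)\otimes N$. It also embeds in $\operatorname{Hom}(U(\mathfrak a_-),N)$, by sending $m$ to the map $x\mapsto(xm)_1$. One of $\mathfrak a_\pm$ is purely odd, so its enveloping algebra is finite-dimensional. Hence $\dim M<\infty$.

The algebra $\mathfrak a\ltimes M$ is generated by its local part, which is that of $\mathfrak s(V)$. It is minimal, because $\mathfrak a$ is simple and no non-zero element of $M$ of degree $\ge2$ is killed by $\mathfrak a_{-1}$. ∎

By Theorem 1.2,
$$\operatorname{GKdim}\mathscr B(V)=\dim\mathfrak a_{\bar0}-\dim\mathfrak g+\dim M_{\bar0}.$$
For even $n$, the even parts of $\mathfrak{spe}(n)$, $\mathbf S(n)$ and $\mathbf H(n)$ have dimensions $n^2-1$, $(n-1)2^{n-1}+1$ and $2^{n-1}-2$. This gives the last column of Table 1.

If $N\ne0$, then $M_{\bar0}\ne0$. This is clear unless $N$ is odd. In that case $\mathfrak g=[\mathfrak a_1,\mathfrak a_{-1}]$ acts non-trivially on $N$, so the even space $M_2=\mathfrak a_1N$ is non-zero. Hence $\dim\mathscr B(V)<\infty$ exactly when $N=0$ and $\mathfrak a=\mathfrak{spe}(n)$. Theorem 1.3 is proved. ∎

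## 8 Hopf algebras with coradical $\mathcal O(G)$

We return to an arbitrary connected semisimple $G$, drop Hypothesis 3.3, and prove Theorem 1.4.

### 8.1 Infinite supports

The next result is the analogue of the theorem of [A1] on infinite conjugacy classes.

**Proposition 8.1.** *Let $V\in\mathcal{YD}$ be finitely generated over $\mathcal O$. If $\operatorname{GKdim}\mathscr B(V)\#\mathcal O<\infty$, then $\dim V<\infty$.*

*Proof.* Otherwise the support of $V$ has an irreducible component $Y$ of positive dimension, and some $v\in V$ has the ideal of $Y$ as annihilator. Fix $n\ge1$, and regard $V^{\otimes n}$ as an $\mathcal O(G^n)$-module. It contains $\mathcal O(G^n)v^{\otimes n}\simeq\mathcal O(Y^n)$.

The Yetter–Drinfeld condition says that $c\,(\psi\circ\theta)=\psi\,c$ for $\psi\in\mathcal O(G^2)$, where $\theta(x,h)=(h,h^{-1}xh)$. Hence $c_w(\psi\circ\theta_w)=\psi\,c_w$ for $w\in\mathbb S_n$, where $\theta_w$ is the corresponding composite of such moves.

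Let $w\ne1$, and let $i$ be the largest index moved by $w$. Then $\theta_w$ carries the $i$-th coordinate unchanged to a smaller position. So $\theta_w$ does not fix $Y^n$ pointwise. Choose $\psi_w\in\mathcal O(G^n)$ such that $\psi_w\circ\theta_w-\psi_w$ is non-zero on $Y^n$.

We now argue as in the proof of Dedekind's lemma on characters. The operations $T\mapsto T(\psi_w\circ\theta_w)-\psi_wT$ on $\operatorname{End}V^{\otimes n}$ commute with each other, and the one indexed by $w$ kills $c_w$. Applying all of them to $\mathfrak S_n$ gives
$$\sum_{j=1}^N\alpha_j\,\mathfrak S_n\,\beta_j=\eta:=\prod_{w\ne1}(\psi_w\circ\theta_w-\psi_w)$$
for some $\alpha_j,\beta_j\in\mathcal O(G^n)$. The function $\eta$ is non-zero on the irreducible variety $Y^n$.

Let $C\ni1$ be a finite-dimensional generating subcoalgebra of $\mathcal O$, stable under the antipode. Put $E_r=(C^rv)^{\otimes n}$, and choose $d$ with all $\beta_j\in(C^d)^{\otimes n}$. Then
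$$r^n\le\dim E_r=\dim\eta E_r\le N\dim\mathfrak S_n(E_{r+d}).$$
The last dimension is that of the image of $E_{r+d}$ in $\mathscr B^n(V)$. Since $\varphi\cdot v=\varphi_{(1)}v\,\mathcal S(\varphi_{(2)})$ in the bosonization, this image lies in $(C+\Bbbk v)^{n(2r+2d+1)}$. So the GK-dimension is at least $n$. As $n$ is arbitrary, we have a contradiction. ∎

### 8.2 Proof of Theorem 1.4

(a) Each vector of $V$ lies in a Yetter–Drinfeld submodule $V'$ that is finitely generated over $\mathcal O$. The subalgebra $\mathscr B(V')\#\mathcal O$ of $\operatorname{gr}K$ has finite GK-dimension. Now apply Proposition 8.1 and Theorem 1.2.

(b) We pass to associated graded algebras four times. By Section 2.1, finite GK-dimension is kept at each stage, and it suffices to show that the last algebra is Noetherian.

*First filtration.* Choose a finite-dimensional subcoalgebra $C$ that generates $K$, with coradical filtration $(C_j)$. Let $F_n$ be the sum of the products $\mathcal O\,C_{j_1}\mathcal O\cdots C_{j_r}\mathcal O$ with $j_1+\dots+j_r\le n$. This is a bialgebra filtration with $F_0=\mathcal O$. Its graded algebra is therefore $R'\#\mathcal O$, for a connected graded Hopf algebra $R'$ in $\mathcal{YD}$. It is generated by $\mathcal O$ and finitely many homogeneous elements, so $Q=R'^+/(R'^+)^2$ is finitely generated over $\mathcal O$.

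*Second filtration.* Filtering by the powers of $R'^+$ gives $R''\#\mathcal O$, where $R''$ is a pre-Nichols algebra of $Q$. It maps onto $\mathscr B(Q)\#\mathcal O$, so $\dim Q<\infty$ by Proposition 8.1.

*Third filtration.* The radical flag of $Q$ gives $\operatorname{gr}R''\#\mathcal O$. By Proposition 3.1 and Lemma 3.2, $\operatorname{gr}R''$ is a twist of $U(\mathfrak n)$ with $\dim\mathfrak n<\infty$.

*Fourth filtration.* The PBW filtration gives an algebra generated over $\mathcal O$ by finitely many $\Gamma$-homogeneous elements. They commute up to scalars, and a generator $x$ of degree $(z,\chi)$ satisfies $\varphi x=x\,\varphi(z\,\cdot\,)$. This algebra is a quotient of an iterated Ore extension of $\mathcal O$ by automorphisms, so it is Noetherian.

(c) The dual $R^*$ is a finite-dimensional pre-Nichols algebra of $V^*$. By Proposition 3.1 and Lemma 3.2, $\operatorname{gr}R^*$ is a twist of a finite-dimensional $U(\mathfrak n)$. So $\mathfrak n$ is purely odd, hence abelian, hence equal to $\mathfrak n_1$. Thus $\dim R^*=2^{\dim V}$.

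The same argument applies to the quotient $\mathscr B(V^*)$ of $R^*$. Therefore $R^*=\mathscr B(V^*)$, and $R=\mathscr B(V)$. ∎

## References

[A1] N. Andruskiewitsch, *On pointed Hopf algebras over nilpotent groups*, arXiv:2104.04789.

[A2] N. Andruskiewitsch, *On infinite-dimensional Hopf algebras*, arXiv:2308.13120.

[AAH] N. Andruskiewitsch, I. Angiono, I. Heckenberger, *On finite GK-dimensional Nichols algebras over abelian groups*, Mem. Amer. Math. Soc. 271 (2021), no. 1329.

[AAM] N. Andruskiewitsch, I. Angiono, M. Moya Giusti, *Rank 4 Nichols algebras of pale braidings*, SIGMA 19 (2023), 021, arXiv:2108.02608.

[AD] N. Andruskiewitsch, S. Dăscălescu, *Co-Frobenius Hopf algebras and the coradical filtration*, Math. Z. 243 (2003), 145–154.

[AG] I. Angiono, A. García Iglesias, *Finite GK-dimensional Nichols algebras of diagonal type and finite root systems*, Indiana Univ. Math. J.

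[AHV] N. Andruskiewitsch, I. Heckenberger, L. Vendramin, *On Noetherian pointed Hopf algebras*, arXiv:2608.15856.

[AP] N. Andruskiewitsch, H. Peña Pollastri, *On the restricted Jordan plane in odd characteristic*, J. Algebra Appl. 20 (2021), 2140012.

[AS] N. Andruskiewitsch, H.-J. Schneider, *Pointed Hopf algebras*, in New Directions in Hopf Algebras, MSRI Publ. 43 (2002), 1–68.

[BG] K. A. Brown, P. Gilmartin, *Hopf algebras under finiteness conditions*, Palest. J. Math. 3 (2014), 356–365.

[C] S.-J. Cheng, *Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras*, J. Algebra 173 (1995), 1–43.

[CM] A. Connes, H. Moscovici, *Hopf algebras, cyclic cohomology and the transverse index theorem*, Comm. Math. Phys. 198 (1998), 199–246.

[EG] P. Etingof, S. Gelaki, *Quasisymmetric and unipotent tensor categories*, Math. Res. Lett. 15 (2008), 857–866.

[H] I. Heckenberger, *Classification of arithmetic root systems*, Adv. Math. 220 (2009), 59–124.

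[HS] I. Heckenberger, H.-J. Schneider, *Hopf Algebras and Root Systems*, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

[K] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[KL] G. R. Krause, T. H. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

[M] S. Majid, *Foundations of Quantum Group Theory*, Cambridge Univ. Press, 1995.
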